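\documentclass[11pt]{article}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the tangential interpolation theorem for weighted vector-valued $H^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Jacob, Partington and Pott expresses the best constant for tangential interpolation in an operator-weighted $H^p$ space as the norm of a Carleson embedding. A short, self-contained proof is given, in which one multiplication turns the tangential problem isometrically into an ordinary interpolation problem. All exponents, weights and Hilbert spaces of the original theorem are covered, and three details of its formulation are corrected. Criteria in terms of scalar Carleson measures are deduced.
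\end{abstract}

{\bf 2020 Subject Classification.} 30H10, 30E05, 47A57.

\section{Introduction and Notation}

Let $\HH$ be a separable Hilbert space, $(G_k)$ a sequence of operators on $\HH$, and $(z_k)$ a sequence of points in the right half-plane $\CC_+$. This paper concerns the smallest norm that a function $f$ in a weighted Hardy space $H^p_W(\CC_+,\HH)$ can have if
\begin{equation}\label{eq:tang}
G_kf(z_k)=a_k\qquad\text{for all }k,
\end{equation}
where the data $(a_k)$ lie in $\ell^s$. Conditions of this form are called \emph{tangential} \cite{BGR}. The main theorem of Jacob, Partington and Pott \cite[Thm.~2.6]{JPP} expresses the best constant in this problem as the norm of a Carleson embedding, for $1\le p,s<\infty$ and operator weights $W$.

The scalar theory goes back to the duality argument of Shapiro and Shields \cite{SS}. McPhail \cite{McP} extended it to weighted problems, and Nakazi \cite{Nak} treated all $p$ and $s$. Vector-valued $H^2$ was studied in \cite{JPP07}. The proof in \cite{JPP}, which is the only proof of the general theorem known to us, starts with $n$ points. It describes the homogeneous solutions as a shift-invariant subspace, builds a particular solution from the residues of an inverse Blaschke--Potapov product, and converts these residues into values of a second product. The last two steps rest on lemmas from \cite{JPP07}. Letting $n\to\infty$ then requires weak$^*$ compactness on one side of the identity, and on the other a limit of embeddings whose weight and measure both change with $n$.

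Our aim is to replace these steps by two observations. First, the two products in the statement give a factorization $\Psi\Theta=\Theta\Psi=B\one$ of the scalar Blaschke product, and $h=\Psi f$ turns \eqref{eq:tang} isometrically into an ordinary problem $h(z_k)=c_k$. The Shapiro--Shields computation applies to that problem just as it does for scalar functions. Second, if one truncates the data but keeps all the points, then the weight and the measure stay fixed, and the only limit needed is the extension of a bounded operator from a dense subspace. The duality of weighted Hardy spaces, stated without proof in \cite{JPP}, is proved here as well. No result of \cite{JPP07} or \cite{JPP} is used.

Read literally, the statement in \cite{JPP} needs three corrections. A factor $2\pi$ is missing, a complex conjugate is misplaced, and the weighted Hardy spaces must be defined so that the duality asserted there holds.

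Section~\ref{sec:2} contains the proof and its consequences for scalar measures. Section~\ref{sec:3} shows that each correction is necessary, and that our spaces are those of \cite{JPP} whenever the latter satisfy that duality.

\medskip
The following notation is fixed throughout. The points $z_k$ are distinct and form a Blaschke sequence, finite or infinite. We put $b_k(z)=\eta_k\frac{z-z_k}{z+\bar z_k}$, with $|\eta_k|=1$ chosen so that $b_k(1)\ge0$. Then $\sum_k|1-b_k|$ converges locally uniformly. With $B=\prod_kb_k$ and $b_{\infty,k}=\prod_{j\ne k}b_j(z_k)$ we have
\begin{equation}\label{eq:Bprime}
|B'(z_k)|=\frac{|b_{\infty,k}|}{2\re z_k}.
\end{equation}
Each $G_k$ is bounded and non-zero, with closed range $J_k$. We set $I_k=(\ker G_k)^\perp$ and $G_k^{-1}=(G_k|_{I_k})^{-1}P_{J_k}$, where $P_{J_k}$ is the orthogonal projection onto $J_k$. The space $\ell^s(J_k)$ consists of the sequences in $\ell^s(\HH)$ with $a_k\in J_k$.

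The exponents satisfy $1\le p,s<\infty$, their conjugates are $p'$ and $s'$, and $dt$ is Lebesgue measure on $i\RR$. As in \cite{JPP}, a space labelled $\CC_-$ consists of \emph{anti-analytic} functions on $\CC_+$.

\section{Interpolation}\label{sec:2}

We first introduce the spaces and the products that occur in the theorem, with one lemma for each.

\subsection{Weighted Hardy spaces and their duality}

The Smirnov class $N^+(\HH)$ consists of the quotients $u/\psi$, where $u\in H^\infty(\CC_+,\HH)$ and $\psi$ is a bounded scalar outer function. Its members are identified with their boundary values, and it is stable under multiplication by bounded analytic operator functions. We use the following textbook facts and their anti-analytic counterparts (see \cite{Dur} and \cite[Ch.~4]{RR}).
\begin{enumerate}
\item[(H1)] $H^q(\CC_+,\HH)=N^+(\HH)\cap L^q(i\RR,\HH)$ isometrically, for $0<q\le\infty$.
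\item[(H2)] If $f\in N^+(\HH)$ vanishes at every $z_k$, then $f/B\in N^+(\HH)$.
\item[(H3)] If $g\in L^1(i\RR,\HH)$ and $\int\langle u,g\rangle\,dt=0$ for all $u\in H^\infty(\CC_+,\HH)$, then $g\in H^1(\CC_-,\HH)$.
\item[(H4)] If $v\in H^1(\CC_+)$, then $\int v\,dt=0$ and $\int v(t)(z-t)^{-1}dt=2\pi v(z)$ for $z\in\CC_+$.
\end{enumerate}

By a \emph{weight} we mean a strongly measurable function $W$ on $i\RR$, whose values are a.e.\ positive invertible operators on $\HH$, such that
\begin{equation}\label{eq:log}
\int_{i\RR}\frac{\log w(t)}{1+|t|^2}\,dt<\infty,\qquad\text{where } w=\|W\|+\|W^{-1}\|\ge2 .
\end{equation}
The hypothesis in \cite{JPP} is that $(1+|t|)^{-M}w$ is integrable for some positive integer $M$. This implies \eqref{eq:log}, because $\log w\le(1+|t|)^{-M}w+M\log(1+|t|)$.

The space $L^q_W$ of $\HH$-valued functions on $i\RR$ has the norm $\|f\|_{q,W}=\|W^{1/q}f\|_q$ for $1\le q<\infty$, and $\|f\|_{\infty,W}=\|Wf\|_\infty$. As is customary for scalar weights (see e.g.\ \cite{PS}), we put
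\[
H^q_W=H^q_W(\CC_+,\HH)=N^+(\HH)\cap L^q_W ,
\]
and define $H^q_W(\CC_-,\HH)$ in the same way from the anti-analytic Smirnov class. Let $W'=W^{-1/(p-1)}$ if $p>1$, and $W'=W^{-1}$ if $p=1$. In both cases $\|g\|_{p',W'}=\|W^{-1/p}g\|_{p'}$, so $L^{p'}_{W'}$ is the dual of $L^p_W$ under the pairing $\int\langle f,g\rangle\,dt$.

By \eqref{eq:log} there is a bounded scalar outer function $\phi$ with $|\phi|=(1+|t|)^{-2}w^{-1/p}$ on $i\RR$. Since $|\phi|\,\|W^{\pm1/p}\|\le(1+|t|)^{-2}$, H\"older's inequality shows that multiplication by $\phi$, or by $\bar\phi$, is bounded as a map
\begin{equation}\label{eq:phi}
L^\infty\to L^p_W,\qquad L^p_W\to L^1,\qquad L^{p'}_{W'}\to L^1 .
\end{equation}

\begin{lemma}\label{lem:dual}
The space $H^p_W$ is closed in $L^p_W$ and has continuous point evaluations. Its annihilator is $H^{p'}_{W'}(\CC_-,\HH)$.
\end{lemma}

\begin{proof}
By (H1) and \eqref{eq:phi}, $H^p_W=\{f\in L^p_W:\phi f\in H^1(\CC_+,\HH)\}$, which gives the first assertion. If $g\in L^{p'}_{W'}$ annihilates $H^p_W$, it annihilates the subspace $\phi H^\infty(\CC_+,\HH)$. Then $\bar\phi g\in H^1(\CC_-,\HH)$ by (H3), so $g\in H^{p'}_{W'}(\CC_-,\HH)$. Conversely, for $g$ in this space and $f\in H^p_W$, the scalar function $\langle f,g\rangle$ lies in $N^+\cap L^1=H^1$, so its integral is zero.
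\end{proof}

\subsection{Two Blaschke--Potapov products}

For a sequence $L=(L_k)$ of closed subspaces of $\HH$, define
\[
\Theta^L_0=\one,\qquad \Theta^L_n=\Theta^L_{n-1}\,(P_n+b_nP_n^\perp),
\]
where $P_n$ is the orthogonal projection onto $\Theta^L_{n-1}(z_n)^{-1}L_n$. The $n$th factor is a contraction, lies within $|1-b_n|$ of $\one$, and is invertible away from $z_n$. Hence $\Theta^L_n$ converges in norm, locally uniformly, to a contractive analytic function $\Theta^L$. At $z_k$ the factors after the $k$th have an invertible product, so
\[
\range\Theta^L(z_k)=\Theta^L_{k-1}(z_k)P_k\HH=L_k .
\]
The same recursion with $\overline{b_n}$ in place of $b_n$ defines an anti-analytic function $\Theta^L_-$, which also has range $L_k$ at $z_k$. With $I=(I_k)$ and $I^\perp=(I_k^\perp)$, we write
\[
\Theta=\Theta^{I^\perp},\qquad \Psi=(\Theta^I_-)^* .
\]
Both functions are analytic and contractive.

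The next lemma says that $B$ is a scalar multiple of $\Theta$ in the sense of Sz.-Nagy and Foia\c{s} \cite[Ch.~V]{SNF}, with cofactor $\Psi$. A relation between the two finite products, up to a unitary factor, already appears in \cite{JPP}, where it is quoted from \cite[Lem.~2.6]{JPP07}.

\begin{lemma}\label{lem:prod}
We have $\ker\Psi(z_k)=\ker G_k$ for all $k$, and $\Psi\Theta=\Theta\Psi=B\one$. The boundary values of $\Theta$ are unitary a.e.
\end{lemma}

\begin{proof}
First, $\ker\Psi(z_k)=(\range\Theta^I_-(z_k))^\perp=I_k^\perp=\ker G_k$.

Suppose that the partial products satisfy $\Psi_{n-1}\Theta_{n-1}=\Theta_{n-1}\Psi_{n-1}=b_1\cdots b_{n-1}\one$, and let $T=\Theta_{n-1}(z_n)$. Then $(\Psi_{n-1}(z_n)^*)^{-1}$ is a non-zero multiple of $T^*$. So at step $n$ the two recursions use the subspaces $T^{-1}I_n^\perp$ and $T^*I_n$, which are orthogonal complements of each other. If $P$ projects onto the first, then
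\[
\Theta_n=\Theta_{n-1}(P+b_nP^\perp),\qquad \Psi_n=(P^\perp+b_nP)\Psi_{n-1}.
\]
The two new factors have product $b_n\one$ in either order, and the identity follows by induction. On $i\RR$ it shows that $\Theta$ and $\Theta^{-1}=\bar B\Psi$ are both contractions a.e.
\end{proof}

\subsection{The interpolation theorem}

For $a\in\ell^s(J_k)$, let $\rho(a)$ be the infimum of $\|f\|_{p,W}$ over the solutions $f\in H^p_W$ of \eqref{eq:tang}, with $\rho(a)=\infty$ if there are none. Put
\[
m_{p,s,W}=\sup_{\|a\|_s\le1}\rho(a),\qquad
\tilde W_p=\Theta^*W'\Theta,\qquad
A_k=\frac{2\re z_k}{|b_{\infty,k}|}\,(G_k^{-1})^*\,\Theta^I_-(z_k).
\]

\begin{theorem}[cf.\ {\cite[Thm.~2.6]{JPP}}]\label{thm:main}
Let $1\le p,s<\infty$, let $W$ be a weight, and let $\mathcal U$ be the closed unit ball of $H^{p'}_{\tilde W_p}(\CC_-,\HH)$. Then
\begin{equation}\label{eq:main}
m_{p,s,W}=2\pi\sup_{g\in\mathcal U}\big\|(A_kg(z_k))_k\big\|_{s'} ,
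\end{equation}
where both sides may be infinite. In other words:
\begin{enumerate}
\item For $1<s<\infty$, the number $m_{p,s,W}/(2\pi)$ is the norm of the embedding
\[
H^{p'}_{\tilde W_p}(\CC_-,\HH)\to L^{s'}(\CC_+,\HH,d\mu_s),\qquad \mu_s=\sum_k(A_k^*A_k)^{s'/2}\delta_{z_k},
\]
the norm in the target space being $\big(\sum_k\|\mu_s(\{z_k\})^{1/s'}g(z_k)\|^{s'}\big)^{1/s'}$.
\item For $s=1$, it is the norm of the map $g\mapsto(A_kg(z_k))_k$ from $H^{p'}_{\tilde W_p}(\CC_-,\HH)$ to $\ell^\infty(\HH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=\Theta^*W\Theta$. Since $\Theta$ is unitary on $i\RR$, this is a weight with the same $w$ and $\phi$ as $W$, and $V^{1/p}=\Theta^*W^{1/p}\Theta$, $V'=\tilde W_p$. Given $a\in\ell^s(J_k)$, put $c_k=\Psi(z_k)G_k^{-1}a_k$.

\smallskip
\emph{Step 1: reduction to ordinary interpolation.} We claim that $f\mapsto\Psi f$ maps the solutions of \eqref{eq:tang} in $H^p_W$ isometrically onto the solutions $h\in H^p_V$ of
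\begin{equation}\label{eq:ord}
h(z_k)=c_k\qquad\text{for all }k.
\end{equation}
Indeed, $\|\Psi f\|_{p,V}=\|Bf\|_{p,W}=\|f\|_{p,W}$, and by Lemma~\ref{lem:prod}
\[
G_kf(z_k)=a_k\iff f(z_k)-G_k^{-1}a_k\in\ker G_k\iff\Psi(z_k)f(z_k)=c_k .
\]
If $h\in H^p_V$ solves \eqref{eq:ord}, then $\Theta(z_k)h(z_k)=B(z_k)G_k^{-1}a_k=0$ for all $k$. So $f=\Theta h/B$ lies in $H^p_W$ by (H2), and $\Psi f=h$. This proves the claim.

\smallskip
\emph{Step 2: finitely supported data.} Suppose that only finitely many $a_k$ are non-zero, and let
\[
\Phi(z)=\sum_k\frac{\phi(z)}{\phi(z_k)}\,\frac{c_k}{B'(z_k)(z-z_k)} .
\]
The Lagrange interpolant $B\Phi$ belongs to $\phi H^\infty(\CC_+,\HH)\subseteq H^p_V$ and solves \eqref{eq:ord}. By (H2), the general solution is $B(\Phi-u)$ with $u\in H^p_V$. Step~1, Lemma~\ref{lem:dual} and the Hahn--Banach theorem therefore give
\[
\rho(a)=\dist_{L^p_V}(\Phi,H^p_V)=\sup_{g\in\mathcal U}\Big|\int_{i\RR}\langle\Phi,g\rangle\,dt\Big|
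=2\pi\sup_{g\in\mathcal U}\Big|\sum_k\frac{\langle c_k,g(z_k)\rangle}{B'(z_k)}\Big| .
\]
The last equality is Cauchy's formula (H4) for the functions $\phi\langle c_k,g\rangle$, which lie in $H^1$ by \eqref{eq:phi} and (H1).

By \eqref{eq:Bprime}, the $k$th term of the sum is $\langle a_k,A_kg(z_k)\rangle$ times the unimodular constant $|B'(z_k)|/B'(z_k)$. Moreover $A_kg(z_k)\in J_k$. Now take the supremum over finitely supported $a$ with $\|a\|_s\le1$, and interchange the two suprema. The result is the right-hand side of \eqref{eq:main}, which we call $C$. In particular, $m_{p,s,W}\ge C$.

\smallskip
\emph{Step 3: arbitrary data.} Suppose that $C<\infty$, and let $Z=\{f\in H^p_W:G_kf(z_k)=0\text{ for all }k\}$. By Lemma~\ref{lem:dual}, $H^p_W/Z$ is a Banach space on which each map $f+Z\mapsto G_kf(z_k)$ is continuous. By Step~2, the linear map $S$ that sends a finitely supported $a$ to its coset of solutions has norm $C$. As $s<\infty$, it extends by density to $\ell^s(J_k)$ with the same norm, and by continuity the members of $Sa$ still solve \eqref{eq:tang}. Hence $m_{p,s,W}\le C$.
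\end{proof}

By the closed graph theorem, applied to the map sending $a$ to its coset of solutions, \eqref{eq:tang} is solvable in $H^p_W$ for every $a\in\ell^s(J_k)$ if and only if $m_{p,s,W}<\infty$.

\subsection{Estimates by scalar measures}

We now deduce the scalar criteria of \cite{JPP} from \eqref{eq:main}. For a sequence $\gamma$ of non-negative numbers, let
\[
C(\gamma)=\sup\big\{\|(\gamma_ku(z_k))_k\|_{s'}:u\in H^{p'}(\CC_+),\ \|u\|_{p'}\le1\big\}.
\]
For $s>1$, finiteness of $C(\gamma)$ means that $\sum_k\gamma_k^{s'}\delta_{z_k}$ is an $s'/p'$-Carleson measure in the terminology of \cite{JPP}; when $p=1$ this means a finite measure. For $s=1$ we have $C(\gamma)=\sup_k\gamma_k(4\pi\re z_k)^{-1/p'}$, since evaluation at $z$ has norm $(4\pi\re z)^{-1/p'}$ on $H^{p'}(\CC_+)$.

For matrix weights we use the factorization theorem of Wiener--Masani and Helson--Lowdenslager \cite{WM,HL}: if $\Delta$ is a bounded measurable positive $N\times N$ matrix function on $i\RR$ with $\int(1+|t|^2)^{-1}\log\det\Delta\,dt>-\infty$, then $\Delta=F_0^*F_0$ a.e., where $F_0$ is bounded and analytic on $\CC_+$ and $\det F_0$ is outer. Apply this to $\Delta=|\phi|^2V^{2/p}$, where $V=\Theta^*W\Theta$, and put $F=F_0/\phi$. Then $F$ and $F^{-1}$ have entries in $N^+$, and
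\begin{equation}\label{eq:F}
F^*F=V^{2/p}\quad\text{a.e.\ on }i\RR .
\end{equation}
If $W=\one$ we simply take $F=\one$, whatever the dimension of $\HH$.

\begin{corollary}\label{cor:scalar}
Suppose that $W=\one$ or $\dim\HH<\infty$, and let $\gamma_k=\|A_kF(z_k)^*\|$. Then $m_{p,s,W}\le2\pi C(\gamma)$. If $\dim\HH=N<\infty$, then also $m_{p,s,W}\ge2\pi C(\gamma)/N$.
\end{corollary}

\begin{proof}
By \eqref{eq:F} and (H1), $g\mapsto F^*g$ maps the unit ball of $H^{p'}(\CC_-,\HH)$ onto $\mathcal U$. For $g\ne0$ in that ball, let $u$ be the outer function with $|u|=\|g\|$ on $i\RR$. Applying (H1) to $g/\bar u$ gives $\|g(z)\|\le|u(z)|$ on $\CC_+$, and the upper bound follows from \eqref{eq:main}. For the lower bound, take $u$ in the unit ball of $H^{p'}(\CC_+)$ and an orthonormal basis $e_1,\dots,e_N$. Test \eqref{eq:main} on the functions $F^*\bar ue_j$, and use $\gamma_k\le\sum_j\|A_kF(z_k)^*e_j\|$.
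\end{proof}

The case $W=\one$ gives \cite[Thm.~2.9 and Cor.~2.10]{JPP}, with conjugation understood as in Section~\ref{ssec:conj}. For other matrix weights, the corollary requires neither $p=s=2$ nor an $A_2$ condition.

\begin{remark}
To recover \cite[Thm.~2.11]{JPP}, with the same understanding, let $p=s=2$ and let $V$ be a matrix $A_2$ weight. In its invariant form \cite{TV}, this condition reads $V(z)\le K\,(V^{-1}(z))^{-1}$ on $\CC_+$ for some constant $K$, where $V(z)$ and $V^{-1}(z)$ are the Poisson extensions of $V$ and $V^{-1}$. The entries of $F^{\pm1}$ lie in $N^+$ and are square integrable for harmonic measure, so they are the Poisson integrals of their boundary values. As in the proof of \cite[Thm.~2.4]{JPP}, the Cauchy--Schwarz inequality gives $F(z)^*F(z)\le V(z)$ and $(F(z)^*F(z))^{-1}\le V^{-1}(z)$. Hence
\[
F(z)^*F(z)\le V(z)\le K\,F(z)^*F(z).
\]
Thus $m_{2,2,W}<\infty$ if and only if $\sum_k\|A_kV(z_k)^{1/2}\|^2\delta_{z_k}$ is a Carleson measure.
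\end{remark}

\section{Comparison with the original statement}\label{sec:3}

Apart from the constants $\eta_k$, which make the infinite products converge, and the weaker hypothesis \eqref{eq:log}, Theorem~\ref{thm:main} differs from \cite[Thm.~2.6]{JPP} in three respects. Nothing in this section is needed for its proof.

\subsection{The constant}

The factor $2\pi$ occurs in the calculation proving \cite[Lem.~2.7]{JPP} but is dropped in its last line. It cannot be omitted. For $\HH=\CC$, $W=1$, $p=2$ and the single point $z_1=1$ with $G_1=1$, the interpolation constant is $\sqrt{4\pi}$, while the embedding has norm $2/\sqrt{4\pi}$.

\subsection{Complex conjugation}\label{ssec:conj}

Where we have $\Theta^I_-$, the statement in \cite{JPP} has $\overline{\Theta^I}$. The entrywise conjugate of $\Theta^I$ is $\Theta^{\bar I}_-$, so the two agree when each $I_k$ is invariant under conjugation. In general the Blaschke factors must be conjugated but the subspaces $I_k$ must not. For example, let every $G_k$ be the orthogonal projection $P$ of $\CC^2$ onto the span of $(1,i)$. Then $\Theta^I(z_k)=P$ and $(G_k^{-1})^*\bar P=P\bar P=0$. The entrywise reading would give $\mu_s=0$, although $m_{p,s,W}>0$.

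\subsection{The weighted Hardy spaces}

Let $(1+|t|)^{-M}w$ be integrable. In place of $X=H^p_W(\CC_+,\HH)$ and $Y=H^{p'}_{W'}(\CC_-,\HH)$, the definitions in \cite{JPP} give
\[
X_0=\Big\{f\text{ analytic}:\sup_{\eps>0}\|f(\cdot+\eps)\|_{p,W}<\infty\Big\},\quad
Y_0=\Big\{g\text{ anti-analytic}:\sup_{\eps>0}\|g(\cdot+\eps)\|_{p',W'}<\infty\Big\}.
\]
The argument there uses the norms of the boundary functions. It rests on the assertion $(L^p_W/X_0)^*=Y_0$, that is, on $X_0$ being a closed subspace of $L^p_W$ with annihilator $Y_0$.

For some admissible weights this assertion fails, and so does the literal theorem. Take $\HH=\CC$, $W(t)=|t|^{1/2}$ and $1\le p\le3/2$. Near $0$, the function $W'$ is unbounded if $p=1$ and not integrable if $p>1$. So every $g\in Y_0$ has $g(\eps)=0$ for all $\eps>0$, and $Y_0=\{0\}$. The embedding then has norm zero, whereas the interpolation constant is positive.

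Whenever the assertion holds, the two definitions agree.

\begin{proposition}\label{prop:same}
We always have $X_0\subseteq X$ and $Y_0\subseteq Y$. If $X_0$ is closed in $L^p_W$ and has annihilator $Y_0$, then $X_0=X$ and $Y_0=Y$.
\end{proposition}

\begin{proof}
We have $\|x\|\le w^{1/p}\|W^{\pm1/p}x\|$ for $x\in\HH$, and $w(t)^{1/p}|1+t+\eps|^{-M}$ is bounded in $L^p$ uniformly in $\eps>0$. For $f\in X_0$ and $g\in Y_0$, H\"older's inequality therefore gives
\[
(1+z)^{-M}f\in H^{p/2}(\CC_+,\HH),\qquad (1+\bar z)^{-M}g\in H^1(\CC_-,\HH).
\]
By (H1) and Fatou's lemma, $f\in X$ and $g\in Y$. Under the further hypothesis, Lemma~\ref{lem:dual} gives $Y=X^\perp\subseteq X_0^\perp=Y_0$, so $Y_0=Y$. The closed subspaces $X_0$ and $X$ then have the same annihilator and hence coincide.
\end{proof}

Consequently, if the duality asserted in \cite{JPP} holds for $W$ and $\Theta^*W\Theta$, then Theorem~\ref{thm:main} is a statement about exactly the spaces defined there. For the remaining weights it holds with the Smirnov-class definition.

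\section{Conclusions}

The factorization $\Psi\Theta=\Theta\Psi=B\one$ accounts for both matrix features of the interpolation formula: multiplication by $\Psi$ changes the weight to $\Theta^*W\Theta$ and the data to $\Psi(z_k)G_k^{-1}a_k$. What remains is the classical argument with Lagrange interpolation, the Hahn--Banach theorem and Cauchy's formula. It needs no separate treatment of $p=1$, of $s=1$, or of infinite-dimensional $\HH$, and it asks only logarithmic integrability of the weight.

\end{document}
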